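\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gap}{gap}
\numberwithin{equation}{section}
\title[Neumann eigenvalues with fixed perimeter]{Neumann eigenvalues of convex domains with fixed perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Squares and equilateral triangles are conjectured to maximize the first
positive Neumann eigenvalue among planar convex domains of given perimeter.
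We prove that both are strict local maximizers in the whole convex class,
with optimal stability exponents. For every $k$, we prove that the rectangle
of side ratio $k$ is a strict local maximizer of the $k$th positive
eigenvalue, and that every global maximizer is a polygon with a bounded
number of sides. The conjecture is not settled here, but it is reduced to a
compact finite-dimensional family that stays away from both equality cases.
We also show that the sharp harmonic-mean inequality for triangles holds for
all convex domains near the equilateral triangle and fails for rhombi near
the square.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain with area $A$ and
perimeter $L$. The eigenvalues of $-\Delta$ in $\Omega$ with Neumann boundary
condition, repeated according to multiplicity, are denoted by
\[
 0=\mu_1(\Omega)<\mu_2(\Omega)\leq\mu_3(\Omega)\leq\cdots.
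\]
Thus $\mu_{k+1}$ is the $k$th positive eigenvalue. The products $\mu_jA$ and
$\mu_jL^2$ depend only on the shape of $\Omega$. We write
$H(x,y)=2xy/(x+y)$ for the harmonic mean.

The maximizers of $\mu_2A$ are well understood. The disk is optimal among all
domains \cite{Szego1954,Weinberger1956}. The regular polygon is optimal among
triangles \cite{LS2009} and among convex quadrilaterals \cite{EO2026}, and
Luo and Xie have recently extended this to any number of sides
\cite{LX2026}. The perimeter behaves differently. The disk has
$\mu_2L^2\approx13.56\pi^2$, while the square and the equilateral triangle
both have $\mu_2L^2=16\pi^2$. A question of Laugesen, Polterovich and Siudeja,
recorded in \cite[Problem~9.2]{LS2009} and \cite[Open Problem~6.66]{LS2017},
has led to the conjecture that
\begin{equation}\label{eq:conj}
 \mu_2L^2\leq16\pi^2\qquad\text{for every convex }\Omega,
\end{equation}
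with equality only for these two shapes.

Laugesen and Siudeja proved \eqref{eq:conj} for triangles \cite{LS2009}.
Henrot, Lemenant and Lucardesi proved it for domains with two axes of symmetry
and for a class that includes the centrally symmetric domains
\cite{HLL2024}; for parallelograms see also \cite{LR2024}. Dai and Sun
strengthened the result for triangles to
\begin{equation}\label{eq:DS}
 H(\mu_2,\mu_3)L^2\leq16\pi^2,
\end{equation}
and raised the problem of extending such mean inequalities to wider classes
and to higher eigenvalues \cite{DS2026}. Bogosel, Henrot and Michetti studied
the perimeter problem for every index, treating existence and computing
candidates numerically \cite{BHM2024}. None of the classes for which
\eqref{eq:conj} has been proved in these papers contains a neighborhood of the
square or of the equilateral triangle.

We do not prove \eqref{eq:conj} in full. We prove its local form at both
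equality cases, together with a corresponding statement for every index, and
we show that all global maximizers are polygons. Let $T$ be the equilateral
triangle with vertices $(\pm1/2,0)$ and $(0,\sqrt3/2)$. For an integer
$k\geq1$ let
\[
 R_k=(-k/2,k/2)\times(-1/2,1/2),\qquad\text{so that}\quad
 \mu_{k+1}(R_k)L(R_k)^2=4(k+1)^2\pi^2.
\]
Let $d(\Omega,K)$ be the infimum of the Hausdorff distances from $K$ to the
domains similar to $\Omega$.

\begin{theorem}\label{thm:local}
There are $c,\eta>0$ such that every convex domain with $d(\Omega,T)<\eta$
satisfies
\[
 \mu_2L^2\leq16\pi^2\bigl(1-c\,d(\Omega,T)\bigr).
\]
For each $k\geq1$ there are $c_k,\eta_k>0$ such that every convex domain with
$d(\Omega,R_k)<\eta_k$ satisfies
\[
 \mu_{k+1}L^2\leq4(k+1)^2\pi^2\bigl(1-c_k\,d(\Omega,R_k)^2\bigr).
\]
Neither power of the distance can be lowered.
\end{theorem}

The second theorem is global and assumes no regularity of the boundary.

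\begin{theorem}\label{thm:polygon}
For each $k\geq1$ there is an integer $N_k$ such that every maximizer of
$\mu_{k+1}L^2$ among convex domains is a polygon with at most $N_k$ sides.
\end{theorem}

Together the two theorems remove the infinite dimension of the problem and its
two equality cases. Here $B_r$ is the disk of radius $r$ about the origin.

\begin{corollary}\label{cor:finite}
There are $N\in\mathbb N$ and $r,\eta>0$ with the following property.
Conjecture~\eqref{eq:conj}, including its equality statement, is true if and
only if $\mu_2L^2<16\pi^2$ on the compact family of convex polygons $\Omega$
with at most $N$ sides that satisfy
\[
 B_r\subset\Omega\subset B_1,\qquad d(\Omega,T)\geq\eta,\qquad
 d(\Omega,R_1)\geq\eta.
\]
\end{corollary}

We have not computed $N$ or $\eta$. The last theorem answers the question
whether \eqref{eq:DS} extends to convex domains.

\begin{theorem}\label{thm:mean}
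There are $c,\eta>0$ such that every convex domain with $d(\Omega,T)<\eta$
satisfies
\[
 H(\mu_2,\mu_3)L^2\leq16\pi^2\bigl(1-c\,d(\Omega,T)^2\bigr).
\]
In contrast, $H(\mu_2,\mu_3)L^2>16\pi^2$ for every rhombus that is
sufficiently close to a square but is not one. The maximum of
$H(\mu_2,\mu_3)L^2$ over convex domains is attained, and only by polygons with
at least four sides.
\end{theorem}

Endo and Osting use the harmonic mean as a smooth substitute for $\mu_2$ near
the square \cite{EO2026}. Theorem~\ref{thm:mean} shows that this substitute is
not available for the perimeter.

Two difficulties arise in the local problem. First, Hausdorff convergence does
not control the normal. Cutting off a corner changes the perimeter to first
order, so there is no smooth chart in which to take a second variation.
Second, deformations of different orders compete. Stretching a rectangle
splits the double eigenvalue to first order, and bending a side changes it to
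first order. Certain trapezoidal deformations act only at second order, and
for these the unperturbed eigenfunctions are not accurate enough as trial
functions.

We separate these effects by writing the domain as an inscribed triangle or
quadrilateral together with one cap on each side. Both the Rayleigh quotient
and the added length of a cap are estimated by integrals against its curvature
measure, and the two integrands can be compared pointwise. On the inscribed
polygon we use transplanted eigenfunctions, as in \cite{LS2009}, or
eigenfunctions with explicit first-order corrections. Corrections of this kind
were used for triangles in \cite{DS2026} and for quadrilaterals in
\cite{EO2026}. Theorem~\ref{thm:polygon} uses localized perturbations that
preserve convexity in both directions. That method is due to Lachand-Robert
and Peletier \cite{LRP2001}, and was developed for planar shapes by Lamboley,
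Novruzi and Pierre \cite{LN2009,LNP2012}. What we add is a second-order lower
bound for a whole cluster of Neumann eigenvalues on a nonsmooth domain.

Section~\ref{sec:prelim} sets up the variational comparison and the inscribed
polygon. Section~\ref{sec:caps} estimates the caps, and
Section~\ref{sec:trial} constructs the trial functions.
Section~\ref{sec:mean} concerns the harmonic mean, and
Section~\ref{sec:polygons} the polygonal structure. The theorems are deduced
in Section~\ref{sec:completion}.

\section{Variational comparison and inscribed polygons}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:mean} we fix a model domain $K$, which
is either $T$ or $R_k$. When $K=T$ we set $k=1$. In both cases
$\lambda=\mu_{k+1}(K)=\mu_{k+2}(K)$ is a double eigenvalue. Let $u_1,u_2$ be
the following orthonormal basis of its eigenspace.

For $K=R_k$ we have $\lambda=\pi^2$. With $\xi=x+k/2$, we take
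\[
 u_1=\sqrt{2/k}\,\cos\pi\xi,\qquad u_2=\sqrt{2/k}\,\sin\pi y.
\]
For $K=T$ we have $\lambda=16\pi^2/9$. With $\gamma^2=8/(3\sqrt3)$, we take
\begin{align*}
 u_1&=\gamma\Bigl(\sin\frac{4\pi x}3+2\sin\frac{2\pi x}3
          \cos\frac{2\pi y}{\sqrt3}\Bigr),\\
 u_2&=\gamma\Bigl(\cos\frac{4\pi x}3-2\cos\frac{2\pi x}3
          \cos\frac{2\pi y}{\sqrt3}\Bigr);
\end{align*}
see \cite[Section~4]{LS2009} and \cite[Section~4]{DS2026}.

Let $\varphi_1,\dots,\varphi_k$ be orthonormal eigenfunctions for the
eigenvalues below $\lambda$. For $T$ the only one is constant. For $R_k$ they
are multiples of $\cos(j\pi\xi/k)$, $0\leq j<k$. In either case they depend on
$x$ alone. All these functions are defined on the whole plane.

The convex domain $\Omega$ is assumed to tend to $K$ in the Hausdorff metric,
and the symbols $o$ and $O$ refer to this limit. Positive constants $c,C$
depend only on $K$ and may change from line to line. For a bounded domain $G$
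put
\[
 Q_G(f,g)=\int_G(\nabla f\cdot\nabla g-\lambda fg),\qquad Q_G(f)=Q_G(f,f).
\]
Given two trial functions $f_1,f_2$, define
\[
 S_G=\bigl(Q_G(f_i,f_j)\bigr)_{i,j=1}^2,\qquad
 b_G=\max_{i,l}|Q_G(f_i,\varphi_l)|.
\]

\begin{lemma}[Ritz reduction]\label{lem:ritz}
Suppose that $f_i\to u_i$ in $C^1$ on a neighborhood of $\overline K$, and let
$\sigma$ be the smaller eigenvalue of $S_\Omega$. Then
\[
 \mu_{k+1}(\Omega)\leq\lambda+\sigma+o(|\sigma|)+Cb_\Omega^2.
\]
\end{lemma}

\begin{proof}
Choose $f=a_1f_1+a_2f_2$ with $a_1^2+a_2^2=1$ and $Q_\Omega(f)=\sigma$. Let
$\Phi$ be the span of the $\varphi_l$, and let $|\psi|$ denote the norm of
$\psi\in\Phi$ in $L^2(K)$. Since $\mu_k(K)<\lambda$, we have
$Q_\Omega(\psi)\leq-c|\psi|^2$ on $\Phi$. Hence there is $\phi\in\Phi$ with
$|\phi|\leq Cb_\Omega$ such that $\tilde f=f+\phi$ is $Q_\Omega$-orthogonal to
$\Phi$. The number $\sigma'=Q_\Omega(\tilde f)$ equals
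$\sigma-Q_\Omega(\phi)=\sigma+O(b_\Omega^2)$ and tends to zero.

For $g=a\tilde f+\psi$ with $a\in\R$ and $\psi\in\Phi$, it follows that
\[
 Q_\Omega(g)\leq a^2\sigma'-c|\psi|^2\leq\sigma'(a^2+|\psi|^2),\qquad
 \int_\Omega g^2=(1+o(1))(a^2+|\psi|^2).
\]
These functions form a space of dimension $k+1$. The min--max principle gives
$\mu_{k+1}(\Omega)\leq\lambda+\sigma'+o(|\sigma'|)$.
\end{proof}

We shall estimate $\sigma$ by a weighted trace. Put
\[
 W=\frac1{k+1}\begin{pmatrix}k&0\\0&1\end{pmatrix}.
\]
For a symmetric $2\times2$ matrix $S$, let $\gap S$ be the difference between
its larger and smaller eigenvalues. The matrix $W$ has trace one and its
eigenvalues are at least $1/(k+1)$. Therefore
\begin{equation}\label{eq:weighted}
 \sigma\leq\tr(WS_\Omega)-\theta\gap S_\Omega
 \qquad\text{for }0\leq\theta\leq\frac1{k+1}.
\end{equation}

We next choose the inscribed polygon. For each vertex of $K$, take a point of
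$\overline\Omega$ that is farthest in the direction of the outward angle
bisector at that vertex. These points converge to the vertices of $K$. Let
$\Pi\subset\Omega$ be the triangle or quadrilateral that they span.

The part of $\Omega$ beyond a side of $\Pi$ will be called a \emph{cap}. It
lies in the triangle formed by that side and the two supporting lines just
used. The base angles of this triangle tend to $\pi/3$ if $K=T$ and to $\pi/4$
if $K=R_k$. Set $\tau=\sqrt3$ in the first case and $\tau=1$ in the second.

Let $\ell_j$ be the length of the $j$th side of $\Pi$, and parametrize this
side linearly by $\zeta\in[0,1]$. The cap is then the region under the graph of
a concave height function $V_j(\zeta)\geq0$, with
\begin{equation}\label{eq:slopes}
 V_j(0)=V_j(1)=0,\qquad |V_j'|\leq(\tau+o(1))\ell_j.
\end{equation}
The size of the caps is measured by
\[
 \delta=\sum_j\int_0^1V_j\dd\zeta.
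\]
We have $\delta\to0$ and $|\Omega\setminus\Pi|=O(\delta)$, and concavity gives
$\max V_j\leq2\delta$. These properties persist if a similarity tending to the
identity is applied to both $\Omega$ and $\Pi$.

\section{The contribution of the caps}\label{sec:caps}

Adding caps increases the perimeter and lowers the weighted trace in
\eqref{eq:weighted}. We show that the second effect is the larger one. The
relevant density is
\[
 q=\sum_{i=1}^2W_{ii}\bigl(|\nabla u_i|^2-\lambda u_i^2\bigr).
\]

\begin{proposition}\label{prop:caps}
We have $L(\Omega)-L(\Pi)=O(\delta)$ and
\[
 \frac1\lambda\int_{\Omega\setminus\Pi}q
 +2\,\frac{L(\Omega)-L(\Pi)}{L(K)}\leq-c\delta.
\]
\end{proposition}

\begin{proof}
We first compute $q$ on $\partial K$. For $R_k$,
\[
 q=-\frac{2\pi^2}{k(k+1)}\bigl(k\cos2\pi\xi-\cos2\pi y\bigr).
\]
On the base of $T$,
\[
 u_1^2+u_2^2=\gamma^2(5-4\cos2\pi x),\qquad
 |\nabla u_1|^2+|\nabla u_2|^2=\gamma^2\lambda(2+2\cos2\pi x).
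\]
The other two sides give the same values, because $q$ is invariant under the
symmetries of $T$. Thus, on any side of $K$, of length $\ell$ and parametrized
by $\zeta\in[0,1]$,
\begin{equation}\label{eq:q}
 \frac q\lambda=-\frac{4\tau}{\ell L(K)}\bigl(1+\beta\cos2\pi m\zeta\bigr).
\end{equation}
Here $(\beta,m)=(2,1)$ on the sides of $T$, $(\beta,m)=(k,k)$ on the
horizontal sides of $R_k$, and $(\beta,m)=(1/k,1)$ on its vertical sides. In
all cases $\beta\leq2m$.

The right side of \eqref{eq:q} can change sign, so the concavity of the caps
must be used. Fix a cap with height function $V=V_j$. The curvature measure
$\nu=-V''$ is finite and nonnegative on $(0,1)$. The function
\[
 \Psi(\zeta)=\frac{\zeta(1-\zeta)}2-\frac{\beta\sin^2\pi m\zeta}{2\pi^2m^2}
\]
vanishes at both endpoints and satisfies $-\Psi''=1+\beta\cos2\pi m\zeta$.
Two integrations by parts give
\[
 \int_0^1(1+\beta\cos2\pi m\zeta)V\dd\zeta=\int\Psi\dd\nu,\qquad
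 \int_0^1V\dd\zeta=\int\frac{\zeta(1-\zeta)}2\dd\nu.
\]
Since
$\sin^2\pi m\zeta\leq|\sin\pi m\zeta|\leq m\sin\pi\zeta\leq4m\zeta(1-\zeta)$,
we obtain
\begin{equation}\label{eq:Psi}
 \Bigl(1-\frac8{\pi^2}\Bigr)\frac{\zeta(1-\zeta)}2
 \leq\Psi(\zeta)\leq\frac{\zeta(1-\zeta)}2.
\end{equation}
The cap converges uniformly to a side of $K$, and $q$ is continuous. Hence
\begin{equation}\label{eq:capq}
 \frac1\lambda\int_{\mathrm{cap}}q=-\frac{4\tau}{L(K)}\int\Psi\dd\nu+o(\delta).
\end{equation}

The length added by the cap is
\[
 \int_0^1\Bigl(\sqrt{\ell_j^2+V'^2}-\ell_j\Bigr)\dd\zeta
 \leq\frac1{2\ell_j}\int_0^1V'^2\dd\zeta=\frac1{2\ell_j}\int V\dd\nu.
\]
We claim that $V\leq3\tau\ell_j\Psi$ once $\Omega$ is close to $K$. The ratio
$\Psi(\zeta)/\min\{\zeta,1-\zeta\}$ tends to $1/2$ at both endpoints. So the
claim follows from \eqref{eq:slopes} on fixed neighborhoods of $0$ and $1$. On
the rest of the interval, $\Psi$ has a positive lower bound and
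$V\leq2\delta\to0$.

The added length is therefore at most $\frac32\tau\int\Psi\dd\nu$, which is
$O(\delta)$ by \eqref{eq:Psi}. Combining this with \eqref{eq:capq} and summing
over the caps, we bound the expression in the proposition by
\[
 -\frac{\tau}{L(K)}\sum_{\text{caps}}\int\Psi\dd\nu+o(\delta)
 \leq-\frac{\tau}{L(K)}\Bigl(1-\frac8{\pi^2}\Bigr)\delta+o(\delta).\qedhere
\]
\end{proof}

\section{Trial functions on triangles and quadrilaterals}\label{sec:trial}

The shape of $\Pi$ is described by finitely many parameters. Some of them split
the double eigenvalue to first order, and their size is denoted by $\rho$. The
others do not, and their size is denoted by $\omega$.

\begin{proposition}\label{prop:trial}
After a similarity tending to the identity, there are numbers
$\rho,\omega\geq0$ tending to zero, and functions $f_i\to u_i$ in
$C^1_{\mathrm{loc}}(\R^2)$, with the following properties.
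\begin{enumerate}
\item[(a)] The Hausdorff distance from $\Pi$ to $K$ is $O(\rho+\omega)$. If
$K=T$, then $\omega=0$.
\item[(b)] The quantities $S_\Pi$, $b_\Pi$ and $L(\Pi)-L(K)$ are
$O(\rho+\omega^2)$.
\item[(c)] $\gap S_\Pi\geq c\rho-C\omega^2$.
\item[(d)] $\displaystyle\frac{\tr(WS_\Pi)}\lambda
 +2\,\frac{L(\Pi)-L(K)}{L(K)}\leq-c\omega^2+o(\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The triangle.} By polar decomposition we may assume that $\Pi=e^ZT$,
where $Z$ is a small symmetric matrix with zero trace. Put $\rho=|Z|$,
$\omega=0$ and $f_i=u_i\circ e^{-Z}$. These functions have zero mean on $\Pi$,
so $b_\Pi=0$. We use the identity
\[
 \int_TZ\nabla u_i\cdot\nabla u_j=\frac{27}2Z_{ij},
\]
which is the normalized leading block of the energy matrix in
\cite[Section~4]{DS2026}; compare \cite{LS2009}. It gives
\[
 S_\Pi=\Bigl(\int_T(e^{-2Z}-I)\nabla u_i\cdot\nabla u_j\Bigr)_{i,j}
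 =-27Z+O(\rho^2).
\]
If $e_1,e_2,e_3$ are the edge vectors of $T$, the sides of $\Pi$ have lengths
$1+e_j\cdot Ze_j+O(\rho^2)$. Since $\sum_je_j\cdot Ze_j=0$, we have
$L(\Pi)=3+O(\rho^2)$. This proves (a)--(d).

\medskip
\emph{The rectangle: normal form.} Move $\Pi$ so that the lines containing its
two nearly horizontal sides are mirror images in the $x$-axis. After a
horizontal translation and a dilation,
\[
 \Pi=\Bigl\{|y|<\tfrac12+p+\varepsilon x,\quad
 -\tfrac k2+p-s_-y<x<\tfrac k2-p+s_+y\Bigr\}.
\]
Write
\[
 s_-=s+t,\qquad s_+=(-1)^k(t-s),\qquad z=(p,t,\varepsilon,s),
\]
and put $\rho=|p|+|t|$ and $\omega=|\varepsilon|+|s|$. Then (a) holds.

Let $u=\cos\pi\xi$ and $v=\sin\pi y$, and define
\[
 h(x)=-xu+\frac1\pi\sin\pi\xi,\qquad
 g(x)=2\pi^2\Bigl(\frac{k^2x}4-\frac{x^3}3\Bigr).
\]
Both $h'$ and $g'$ vanish at $x=\pm k/2$, and
\begin{equation}\label{eq:hg}
 h''+\pi^2h=-2u',\qquad g''=-4\pi^2x.
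\end{equation}
The trial functions are $f_i=\sqrt{2/k}\,F_i$, where
\[
 F_1=u+\varepsilon h-4sxv,\qquad
 F_2=v+\varepsilon gv-\frac{2s}\pi\sin\pi\xi.
\]
All the integrals below are smooth functions of $z$.

\medskip
\emph{First-order terms.} For fixed smooth functions $\phi,\psi$,
\[
 Q_\Pi(\phi,\psi)=Q_K(\phi,\psi)+D(\phi,\psi)+O(|z|^2),\qquad
 D(\phi,\psi)=\int_{\partial K}(\nabla\phi\cdot\nabla\psi-\pi^2\phi\psi)X.
\]
The normal displacement $X$ equals $p+\varepsilon x$ on both horizontal sides
and $-p+s_\pm y$ on the sides $x=\pm k/2$. We have
$Q_K(u,\cdot)=Q_K(v,\cdot)=0$. Using
$\int_{-1/2}^{1/2}y\sin\pi y\dd y=2/\pi^2$, we find
\begin{equation}\label{eq:D}
 D(u,u)=2\pi^2p,\qquad D(v,v)=-2\pi^2kp,\qquad D(u,v)=-4t.
\end{equation}
Consequently
\[
 S_\Pi=\frac4k\begin{pmatrix}\pi^2p&-2t\\-2t&-\pi^2kp\end{pmatrix}+O(|z|^2).
\]
This proves (c), and shows that $\tr(WS_\Pi)$ has no linear term. The
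perimeter has no linear term either.

To bound $b_\Pi$, suppose that $p=t=0$ and let $\varphi$ be any smooth function
of $x$. Integration by parts and \eqref{eq:hg} give
\begin{equation}\label{eq:low}
 D(u,\varphi)=-2\varepsilon\int u'\varphi\dd x,\qquad
 Q_K(h,\varphi)=2\int u'\varphi\dd x.
\end{equation}
With $\Delta\varphi_{\rm end}=\varphi(-k/2)-(-1)^k\varphi(k/2)$, we also have
\[
 D(v,\varphi)=-2s\,\Delta\varphi_{\rm end},\qquad
 Q_K(\sin\pi\xi,\varphi)=-\pi\,\Delta\varphi_{\rm end}.
\]
Finally $Q_K(xv,\varphi)=Q_K(gv,\varphi)=0$, because $v$ is odd in $y$. The
linear terms of $Q_\Pi(F_1,\varphi)$ and $Q_\Pi(F_2,\varphi)$ in $\varepsilon$
and $s$ therefore cancel. Hence $b_\Pi=O(\rho+|z|^2)$, and (b) follows.

\medskip
\emph{Second-order terms.} The left side of (d) has no linear term, so the
terms containing $p$ or $t$ are $O(\rho|z|)=o(\rho)$. We may thus take
$p=t=0$. The substitution $(y,s)\mapsto(-y,-s)$ preserves $\Pi$ and $F_1$ and
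changes the sign of $F_2$. Hence $Q_\Pi(F_i)$ and $L(\Pi)$ are even in $s$, and
there is no $\varepsilon s$ term.

Suppose first that $s=0$. Integrating in $y$ gives
\[
 Q_\Pi(u)=-\pi^2\!\int(1+2\varepsilon x)\cos2\pi\xi\dd x=0,\qquad
 Q_\Pi(v)=-\pi\!\int\sin(2\pi\varepsilon x)\dd x=0.
\]
We have $\int u'h\dd x=-k/4-k/2=-3k/4$. Taking $\varphi=h$ in \eqref{eq:low}
yields
\[
 Q_\Pi(F_1)=2\varepsilon D(u,h)+\varepsilon^2Q_K(h)+O(\varepsilon^3)
 =\frac{3k}2\varepsilon^2+O(\varepsilon^3).
\]
Similarly $D(v,gv)=-2\pi^2\varepsilon\int xg\dd x$ and
$Q_K(gv)=\frac12\int g'^2\dd x$. By \eqref{eq:hg},
\[
 4\pi^2\int xg\dd x=\int g'^2\dd x=\frac{2\pi^4k^5}{15},
\]
and so
\[
 Q_\Pi(F_2)=-\frac{\pi^4k^5}{15}\varepsilon^2+O(\varepsilon^3),\qquad
 L(\Pi)=L(K)+k\varepsilon^2+O(\varepsilon^3).
\]

Suppose next that $\varepsilon=0$. Integrating first in $x$ and using parity in
$y$ gives $Q_\Pi(u)=Q_\Pi(v)=0$ again. Moreover
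\[
 D(u,xv)=2ks,\qquad Q_K(xv)=\frac k2,\qquad
 D(v,\sin\pi\xi)=Q_K(\sin\pi\xi)=0.
\]
Therefore
\[
 Q_\Pi(F_1)=-8ks^2+O(s^3),\qquad Q_\Pi(F_2)=O(s^3),\qquad
 L(\Pi)=L(K)+s^2+O(s^3).
\]

Since $L(K)=2(k+1)$, the quadratic part of the left side of (d) is
\[
 \frac1{k+1}\Bigl[\Bigl(k+\frac{3k}{\pi^2}-\frac{2\pi^2k^4}{15}\Bigr)
 \varepsilon^2+\Bigl(1-\frac{16k}{\pi^2}\Bigr)s^2\Bigr].
\]
The second coefficient is negative. The first is negative for every $k\geq1$,
because $\pi^2>9.86$ implies $2\pi^4>15\pi^2+45$. This proves (d).
\end{proof}

\section{The harmonic mean}\label{sec:mean}

The harmonic mean is smooth at a double eigenvalue, so it gains nothing from
first-order splitting. Near the triangle, the required second-order gain is
supplied by \cite{DS2026}.

\begin{proposition}\label{prop:meanT}
If $K=T$ and $\Pi=e^ZT$ as above, then
\[
 H(\mu_2,\mu_3)L(\Omega)^2\leq16\pi^2\bigl(1-c(|Z|^2+\delta)\bigr).
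\]
\end{proposition}

\begin{proof}
We use the following result from \cite[Sections~4 and~6]{DS2026}. For each
triangle $\Pi$ near $T$ there are two functions $\psi_1,\psi_2$ with zero mean
on $\Pi$. They are affine transplants of $u_1,u_2$, corrected by four fixed
entire functions whose coefficients tend to zero as $\Pi\to T$. The harmonic
mean $\mathcal H(\Pi)$ of their two Ritz values satisfies
\begin{equation}\label{eq:DStrial}
 \mathcal H(\Pi)L(\Pi)^2\leq16\pi^2\Bigl(1-\frac1{4800}
 \frac{\sum_{i<j}(\ell_i-\ell_j)^2}{L(\Pi)^2}\Bigr).
\end{equation}
We may choose the basis so that $\psi_i\to u_i$ in $C^1_{\mathrm{loc}}$. The
three numbers $e_j\cdot Ze_j$ have zero sum and determine $Z$. Hence the sum of
squares in \eqref{eq:DStrial} is at least $c|Z|^2$.

Subtract from $\psi_i$ its mean over $\Omega$, and let $E$ and $M$ be the
energy and mass matrices of the resulting pair on $\Omega$. Then
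\[
 H(\mu_2,\mu_3)\leq\mathcal H(\Omega):=\frac2{\tr(E^{-1}M)}.
\]
The means are $O(\delta)$, so subtracting them changes $M$ by $O(\delta^2)$.
The differential of $\log\mathcal H$ at $(E,M)=(\lambda I,I)$ is
$\frac1{2\lambda}\tr(\mathrm dE-\lambda\,\mathrm dM)$. It follows that
\[
 \log\mathcal H(\Omega)=\log\mathcal H(\Pi)
 +\frac1\lambda\int_{\Omega\setminus\Pi}q+o(\delta).
\]
Now apply Proposition~\ref{prop:caps} and \eqref{eq:DStrial}.
\end{proof}

At the square the corresponding coefficient has the opposite sign.

\begin{proposition}\label{prop:rhombus}
Let $\Omega_e$ be the rhombus spanned by two unit vectors with inner product
$e$. As $e\to0$,
\[
 H(\mu_2,\mu_3)L^2=16\pi^2\bigl(1+\kappa e^2+O(e^3)\bigr),
 \qquad\kappa>1-\frac{88}{\pi^4}>0.
\]
\end{proposition}

\begin{proof}
Pull the problem back to $(0,1)^2$. The numbers $(1-e^2)\mu_j(\Omega_e)$ are
the eigenvalues of the analytic family of forms
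\[
 \int\nabla f\cdot\nabla g+eB(f,g),\qquad B(f,g)=-\int(f_xg_y+f_yg_x).
\]
At $e=0$ an orthonormal eigenbasis is
$\phi_{mn}=c_mc_n\cos m\pi x\cos n\pi y$, where $c_0=1$ and $c_m=\sqrt2$ for
$m\geq1$. Direct integration gives
\[
 B(\phi_{10},\phi_{mn})=\frac{8c_m}{m^2-1}
 \qquad(m\text{ even},\ n\text{ odd}),
\]
and zero for all other $m,n$. The values for $\phi_{01}$ follow by symmetry.

By analytic perturbation theory \cite[Chapters~II and~VII]{Kato}, the double
eigenvalue splits as $\pi^2\pm8e+O(e^2)$. The average of the two branches is
\[
 \pi^2-\frac{64}{\pi^2}\Sigma e^2+O(e^3),\qquad
 \Sigma=\sum_{\substack{m\text{ even},\ n\text{ odd}\\(m,n)\neq(0,1)}}
 \frac{c_m^2}{(m^2-1)^2(m^2+n^2-1)}.
\]
Since $L=4$, the expansion holds with $\kappa=1-64(1+\Sigma)/\pi^4$.

The terms of $\Sigma$ with $m=0$ telescope to $1/4$. For the others we use
\[
 \sum_{n\text{ odd}}\frac1{n^2+3}<\frac14+\frac14,\qquad
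 \sum_{m=2,4,\dots}\frac2{(m^2-1)^2}
 <2\Bigl(\frac19+\frac1{15}\cdot\frac16\Bigr)<\frac14.
\]
Thus $\Sigma<3/8$, which gives the bound on $\kappa$.
\end{proof}

\section{Polygonal maximizers}\label{sec:polygons}

A convex domain with many extreme points has a short boundary arc that can be
bent in many independent ways. We choose a bending that has no first-order
effect on the low eigenvalues or on the perimeter. At second order the
perimeter then dominates.

\begin{proposition}\label{prop:improve}
Given $r\in(0,1)$ and $n\geq2$, there is $N=N(r,n)$ with the following
property. If $\Omega$ is convex, $B_r\subset\Omega\subset B_1$, and $\Omega$ is
not a polygon with at most $N$ sides, then there is a convex domain $\Omega'$
such that
\[
 \mu_j(\Omega')L(\Omega')^2>\mu_j(\Omega)L(\Omega)^2\qquad(2\leq j\leq n).
\]
\end{proposition}

\begin{proof}
In this proof $c$ and $C$ depend only on $r$ and $n$.

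\medskip
\emph{Uniform bounds.} The domain $\Omega$ is the image of a disk under a
radial bi-Lipschitz map with constants depending only on $r$. So its
eigenvalues are uniformly comparable to those of the disk, and there is an
extension operator $H^1(\Omega)\to H^1(\R^2)$ of norm at most $C$. Let
$\mathcal E$ be the span of the eigenfunctions with eigenvalues at most
$2\mu_n(\Omega)$. Then $\dim\mathcal E\leq J$ for some $J=J(r,n)$.

On a convex domain, a function $e\in H^1$ with $\Delta e\in L^2$ and Neumann
boundary condition belongs to $H^2$ and satisfies
$\|D^2e\|_2\leq\|\Delta e\|_2$ \cite[Sections~3.1--3.2]{Grisvard}. Hence
$\|e\|_{H^2}\leq C\|e\|_2$ on $\mathcal E$. Extend $e$ and $\nabla e$ to the
plane and use the trace embedding of $H^1(\R^2)$ into $L^4$ of a line. By
H\"older's inequality, for every segment $\Gamma\subset\Omega$ of length
$\ell$,
\begin{equation}\label{eq:trace}
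 \int_\Gamma\bigl(e^2+|\nabla e|^2\bigr)\leq C\ell^{1/2}\|e\|_2^2
 \qquad(e\in\mathcal E).
\end{equation}

\medskip
\emph{The perturbation.} Let $\ell<r/2$ be a small number, to be fixed below in
terms of $r$ and $n$, and put $I=(-\ell/2,\ell/2)$. Over $I$, the lower
boundary of $\Omega$ is the graph of a convex function $\phi$ with
$|\phi'|\leq2/r$. The strip
\[
 \mathcal S=\{x\in I,\ \phi(x)<y<\phi(x)+\ell\}
\]
lies in $\Omega$. The graph contains every boundary point whose direction from
the origin is within angle $\ell/2$ of the downward vertical. By rotating the
coordinates, we can therefore cover $\partial\Omega$ by
$\lceil2\pi/\ell\rceil+1$ such arcs. Set
\[
 M=J(J+1)+4,\qquad N=\bigl(\lceil2\pi/\ell\rceil+1\bigr)(M-1).
\]
By hypothesis $\overline\Omega$ has more than $N$ extreme points, so one arc
contains at least $M$ of them. We work in the coordinates of this arc.

There are disjoint closed intervals $I_1,\dots,I_M\subset I$, each of positive
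mass for the measure $\phi''$. For $a\in\R^M$, let $v$ be the Lipschitz
function that vanishes to the left of these intervals and satisfies
\[
 v''=\sum_{i=1}^Ma_i\,\phi''|_{I_i}.
\]
Two linear conditions on $a$ make $v$ vanish to their right as well. Define a
Lipschitz vector field on $\Omega$ by
\[
 Y=\Bigl(0,\ v(x)\Bigl(1-\frac{y-\phi(x)}\ell\Bigr)\Bigr)
 \quad\text{in }\mathcal S,\qquad Y=0\quad\text{elsewhere}.
\]
Introduce the symmetric forms
\[
 B_1(f,g)=\int_\Omega\bigl((\dv Y)I_2-DY-DY^{\mathsf T}\bigr)
 \nabla f\cdot\nabla g,\qquad
 B_0(f,g)=\int_\Omega(\dv Y)fg,
\]
where $I_2$ is the identity matrix. We impose the further linear conditions
\begin{equation}\label{eq:constraints}
 \int_I\frac{\phi'v'}{\sqrt{1+\phi'^2}}\dd x=0,\qquad
 B_0=B_1=0\quad\text{on }\mathcal E\times\mathcal E.
\end{equation}
There are at most $M-1$ conditions in total. So they have a solution $a\neq0$,
and then $P=\int_Iv'^2\dd x>0$.

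For small $|t|$ the function $\phi+tv$ is convex. The map $\mathrm{id}+tY$ is
then bi-Lipschitz from $\Omega$ onto the convex domain $\Omega_t$ obtained by
replacing $\phi$ with $\phi+tv$. The first condition in \eqref{eq:constraints}
and the bound on $\phi'$ give
\begin{equation}\label{eq:perimeter}
 L(\Omega_t)\geq L(\Omega)+cPt^2.
\end{equation}

\medskip
\emph{The eigenvalues.} Put $m(x)=|v'(x)|+|v(x)|/\ell$. Then $|DY|\leq Cm$ in
$\mathcal S$, and $\int_Im^2\dd x\leq4P$. Integrating \eqref{eq:trace} over the
vertical segments of $\mathcal S$ gives
\begin{equation}\label{eq:strip}
 \int_{\mathcal S}m^2\bigl(e^2+|\nabla e|^2\bigr)\leq C\ell^{1/2}P\|e\|_2^2
 \qquad(e\in\mathcal E).
\end{equation}

Fix $2\leq j\leq n$ and write $\mu=\mu_j(\Omega)$. Let $f\in H^1(\Omega)$ be
orthogonal to the first $j-1$ eigenfunctions, and decompose it as $f=e+w$ with
$e\in\mathcal E$ and $w\perp\mathcal E$. The spectral theorem gives
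\[
 \int_\Omega\bigl(|\nabla f|^2-\mu f^2\bigr)\geq c\|w\|_{H^1}^2.
\]
Put $f_t=f\circ(\mathrm{id}+tY)^{-1}$ and $B=B_1-\mu B_0$. A change of
variables yields, for small $|t|$,
\[
 \int_{\Omega_t}\bigl(|\nabla f_t|^2-\mu f_t^2\bigr)
 \geq c\|w\|_{H^1}^2+tB(f,f)-Ct^2\int_{\mathcal S}m^2|\nabla f|^2.
\]
We have $B(e,e)=0$ by \eqref{eq:constraints}. By \eqref{eq:strip},
\[
 |B(e,w)|\leq C(\ell^{1/2}P)^{1/2}\|e\|_2\|w\|_{H^1}.
\]
The terms that involve only $w$ are at most
$C(|t|\|m\|_\infty+t^2\|m\|_\infty^2)\|w\|_{H^1}^2$, and can be absorbed when
$t$ is small. Young's inequality and \eqref{eq:strip} now give
\[
 \int_{\Omega_t}\bigl(|\nabla f_t|^2-\mu f_t^2\bigr)
 \geq-C\ell^{1/2}Pt^2\|e\|_2^2\geq-C\ell^{1/2}Pt^2\int_{\Omega_t}f_t^2.
\]
The functions $f_t$ form a subspace of codimension $j-1$ in $H^1(\Omega_t)$.
By the max--min principle,
\begin{equation}\label{eq:lower}
 \mu_j(\Omega_t)\geq\mu_j(\Omega)-C\ell^{1/2}Pt^2.
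\end{equation}

The constants in \eqref{eq:perimeter} and \eqref{eq:lower} do not depend on
$\ell$ or $v$. Moreover $\mu_j(\Omega)$ and $L(\Omega)$ lie between $c$ and
$C$. Therefore
\[
 \frac{\mu_j(\Omega_t)L(\Omega_t)^2}{\mu_j(\Omega)L(\Omega)^2}
 \geq1+(c-C\ell^{1/2})Pt^2
\]
for small $t$. Fix $\ell$ so that $C\ell^{1/2}<c$, and take $\Omega'=\Omega_t$
with a small $t\neq0$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\Omega$ be close to $K$, inscribe $\Pi$ as in Section~\ref{sec:prelim},
and normalize as in Proposition~\ref{prop:trial}. Put
$\Theta=\rho+\omega^2+\delta$. The caps have area $O(\delta)$ and $f_i\to u_i$
in $C^1$. Hence
\[
 S_\Omega=S_\Pi+O(\delta),\qquad b_\Omega=O(\Theta),\qquad
 \tr(WS_\Omega)=\tr(WS_\Pi)+\int_{\Omega\setminus\Pi}q+o(\delta).
\]
In particular $\sigma=O(\Theta)$ and $L(\Omega)-L(K)=O(\Theta)$.
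Propositions~\ref{prop:caps} and~\ref{prop:trial} give
\begin{gather*}
 \frac{\tr(WS_\Omega)}\lambda+2\,\frac{L(\Omega)-L(K)}{L(K)}
 \leq-c(\omega^2+\delta)+o(\Theta),\\
 \gap S_\Omega\geq c\rho-C(\omega^2+\delta).
\end{gather*}
By Lemma~\ref{lem:ritz} and \eqref{eq:weighted}, for $0<\theta\leq1/(k+1)$,
\[
 \frac{\mu_{k+1}(\Omega)L(\Omega)^2}{\lambda L(K)^2}-1
 \leq-c(\omega^2+\delta)
 -\frac\theta\lambda\bigl(c\rho-C(\omega^2+\delta)\bigr)+o(\Theta).
\]
For a sufficiently small fixed $\theta$, the right side is at most $-c\Theta$.
Also $d(\Omega,K)\leq C(\rho+\omega+\delta)$. So $\Theta\geq c\,d(\Omega,K)^2$
in general, and $\Theta\geq c\,d(\Omega,T)$ for the triangle, where $\omega=0$.
This proves both inequalities.

It remains to check the exponents. The triangles $e^ZT$ have distance
comparable to $|Z|$ from $T$, and their eigenvalues differ from those of $T$ by
$O(|Z|)$. The quadrilaterals with $p=t=\varepsilon=0$ have distance comparable
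to $|s|$ from $R_k$. Pulling them back by a bilinear map gives an analytic
family of forms. By \eqref{eq:D}, its first-order splitting matrix vanishes.
Thus $\mu_{k+1}$ and $L$ change by only $O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polygon}]
Let $\mathrm{diam}$ and $\mathrm{wid}$ be the diameter and the minimal width of
$\Omega$, and let $j_0<\pi$ be the first positive zero of the Bessel function
$J_0$. Kr\"oger's inequality for planar convex domains \cite{Kroger1999} states
that
\begin{equation}\label{eq:kroger}
 \mu_{k+1}\,\mathrm{diam}^2\leq\bigl(2j_0+(k-1)\pi\bigr)^2.
\end{equation}
We also have $L\leq2(\mathrm{diam}+\mathrm{wid})$. If
$\mu_{k+1}L^2\geq4(k+1)^2\pi^2$, it follows that
\[
 \frac{\mathrm{wid}}{\mathrm{diam}}\geq\frac{2\pi-2j_0}{2j_0+(k-1)\pi}>0.
\]
The inradius of a planar convex domain is at least a third of its width. So
every domain at least as good as $R_k$ is similar to one with
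$B_{r_k}\subset\Omega\subset B_1$, for some $r_k>0$ depending only on $k$.

This class is compact in the Hausdorff metric, and the eigenvalues and the
perimeter are continuous on it. Maximizers therefore exist, as is known from
\cite{HLL2024,BHM2024}. By Proposition~\ref{prop:improve}, each of them is a
polygon with at most $N_k=N(r_k,k+1)$ sides.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Take $N=N_1$ and $r=r_1$, and let $\eta$ be the smaller of the two radii in
Theorem~\ref{thm:local} for $T$ and $R_1$. The conjecture clearly implies the
strict inequality on the stated family.

If the conjecture fails, some maximizer has $\mu_2L^2\geq16\pi^2$ and is
neither a square nor an equilateral triangle. By Theorem~\ref{thm:polygon} and
its proof, a similar copy is a polygon with at most $N$ sides lying between
$B_r$ and $B_1$. By Theorem~\ref{thm:local}, its distance from both $T$ and
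$R_1$ is at least $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
The first assertion follows from Proposition~\ref{prop:meanT}, since
$d(\Omega,T)\leq C(|Z|+\delta)$. The second is Proposition~\ref{prop:rhombus}.

By \eqref{eq:kroger},
\[
 H(\mu_2,\mu_3)\,\mathrm{diam}^2\leq H\bigl(4j_0^2,(2j_0+\pi)^2\bigr)<34<4\pi^2.
\]
As above, the domains with $H(\mu_2,\mu_3)L^2\geq16\pi^2$ cannot become thin,
and a maximizer exists. Since $H$ is homogeneous and increasing,
Proposition~\ref{prop:improve} with $n=3$ shows that every maximizer is a
polygon. The maximum exceeds $16\pi^2$, so no maximizer is a triangle, by
\eqref{eq:DS}.
\end{proof}

\end{document}
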